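\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf\Large Linear bounds on the frustration of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signed graph can have a high frustration index although no two of its negative cycles are edge-disjoint. We prove that such signed graphs are the only obstruction to a linear min-max relation. More precisely, if every subgraph without two edge-disjoint negative cycles has frustration index at most $r$, then the frustration index is at most $c(r)$ times the maximum number of edge-disjoint negative cycles. The same holds for vertices in place of edges, so Reed's theorem on odd cycles and Escher walls holds with a bound that is linear in the packing number. Consequently, in a class closed under subgraphs, negative cycles have the Erd\H{o}s--P\'osa property if and only if they have it with a linear function.

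We also prove that in every proper minor-closed class of signed graphs the frustration index is within a constant factor of the largest half-integral packing of negative cycles. This is an approximate version, for every $t$, of the theorems of Guenin and of Geelen and Guenin on signed graphs with no $(K_5,-)$-minor, with $K_t$ in place of $K_5$.
\end{abstract}

\section{Introduction}

All graphs are finite and may have loops and parallel edges. A \emph{signed graph} $(G,\sigma)$ consists of a graph $G$ and a map $\sigma:E(G)\to\{+,-\}$. We write $(G,-)$ when all edges are negative. The sign of a walk is the product of the signs of its edges, counted with multiplicity. Every negative closed walk contains a negative cycle. A signed graph without negative cycles is \emph{balanced}. \emph{Switching} at a vertex changes the signs of the non-loop edges at that vertex, and the balanced signed graphs are those that can be made all-positive by switching. A \emph{minor} is obtained by deleting vertices and edges, switching, and contracting positive edges. For a set $U$ of vertices, $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$. We call $U$ \emph{connected} if $G[U]$ is connected.

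The \emph{frustration index} $\ell$ of a signed graph is the least number of edges meeting all negative cycles. The \emph{frustration number} $\ell_0$ is the least number of vertices that do so. Let $\nu$ and $\nu_0$ be the maximum numbers of edge-disjoint and of vertex-disjoint negative cycles. Let $\nu^{(2)}$ (respectively, $\nu_0^{(2)}$) be the maximum length of a list of negative cycles, repetitions allowed, that uses each edge (respectively, vertex) at most twice. Then $\nu\le\frac12\nu^{(2)}\le\ell$ and $\nu_0\le\frac12\nu_0^{(2)}\le\ell_0$.

The negative cycles of $(G,-)$ are the odd cycles of $G$. Conversely, a positive edge may be replaced by a path of two negative edges. We use this to quote results on odd cycles in signed form.

\subsection{Signed graphs with high frustration index}

To understand what makes the frustration index large, Cappello and Steffen~\cite{CS22} introduced \emph{critically $k$-frustrated} signed graphs, in which $\ell=k$ and deleting any edge lowers $\ell$. Their study was continued by Cappello, Naserasr, Steffen and Wang~\cite{CNSW23}, whose four conjectures were recently settled by Zhiqian Wang~\cite{W26a,W26b}. One of them turned out to be false: for $k\ge4$ there are infinitely many critically $k$-frustrated signed graphs, even up to subdivision and decomposition. It is therefore natural to look for an approximate description.

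There are two extreme kinds of critically $k$-frustrated signed graphs. One is the edge-disjoint union of $k$ negative cycles. The other has no two edge-disjoint negative cycles. Up to subdivision, the latter form the class $\mathcal S^*(k)$ of~\cite{CS22,CNSW23}. For $k\ge 2$ its members are cubic graphs in the projective plane whose negative cycles are the one-sided cycles~\cite{CS22}. The following parameter measures how much of the second kind is present.

\begin{definition}
For a signed graph $(G,\sigma)$, let $\rho(G,\sigma)$ be the largest frustration index of a subgraph that has no two edge-disjoint negative cycles.
\end{definition}

Thus $\rho\ge k$ if and only if $(G,\sigma)$ contains a subdivision of a member of $\mathcal S^*(k)$. In particular, $\rho\le1$ means that there is no $(K_4,-)$-subdivision.

\begin{theorem}[\cite{S77}]\label{thm:seymour}
If $\rho\le1$, then $\ell=\nu$.
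\end{theorem}

The \emph{Escher walls} are subcubic graphs with no two disjoint odd cycles whose frustration index tends to infinity with their height. Reed proved that $\ell_0$ is bounded in terms of $\nu_0$ and the largest height of an Escher wall in the graph. We use his theorem in the following form.

\begin{theorem}[\cite{R99}]\label{thm:reed}
For all $r$ and $h$ there is an integer $R(r,h)$ such that $\rho\le r$ and $\nu_0\le h$ imply $\ell_0<R(r,h)$.
\end{theorem}

Reed also showed that $\ell_0$ is bounded by a function of $\nu^{(2)}_0$ in all graphs. For edges there is an exact result, proved by Guenin for fractional packings and by Geelen and Guenin for half-integral ones.

\begin{theorem}[\cite{G01,GG02}]\label{thm:guenin}
If $(G,\sigma)$ has no $(K_5,-)$-minor, then $\ell=\frac12\nu^{(2)}$.
\end{theorem}

Linear bounds are known under topological assumptions. For planar graphs, Kr\'al' and Voss~\cite{KV04} proved $\ell\le2\nu$, and Fiorini, Hardy, Reed and Vetta~\cite{FHRV07} proved $\ell_0\le10\nu_0$. Fixed orientable surfaces were treated by Kawarabayashi and Nakamoto~\cite{KN07}, and linear bounds on surfaces are given in~\cite{CFHJW20,STV23}. In this work we obtain linear bounds with no assumption on an embedding.

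\begin{theorem}\label{thm:A}
For every $r$ there is a constant $c$ such that every signed graph with $\rho\le r$ satisfies
\[\ell\le c\,\nu\qquad\text{and}\qquad \ell_0\le c\,\nu_0 .\]
\end{theorem}

\begin{theorem}\label{thm:B}
For every $t$ there is a constant $c$ such that every signed graph with no $(K_t,-)$-minor satisfies
\[\ell\le c\,\nu^{(2)}\qquad\text{and}\qquad \ell_0\le c\,\nu_0^{(2)} .\]
\end{theorem}

Theorem~\ref{thm:B} applies to every proper minor-closed class of signed graphs. On such a class, therefore, the natural linear relaxations of $\ell$ and $\ell_0$ have bounded integrality gap. This fails for the class of all signed graphs, as cubic graphs of logarithmic girth with random signs show. The hypothesis of Theorem~\ref{thm:A} cannot be weakened either.

\begin{corollary}
For a class of signed graphs closed under taking subgraphs, the following are equivalent.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
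\item $\rho$ is bounded.
\item $\ell$ is bounded by a function of $\nu$.
\item $\ell_0$ is bounded by a function of $\nu_0$.
\item $\ell=O(\nu)$ and $\ell_0=O(\nu_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A}, (1) implies (4), which implies (2) and (3). If (1) fails, the class contains subdivisions of members of $\mathcal S^*(k)$ for all $k$. These have $\nu=\nu_0=1$, $\ell=k$ and bounded maximum degree, so (2) and (3) fail.
\end{proof}

For example, if $H$ is a projective-planar graph, such as $K_6$, then the members of $\mathcal S^*(k)$ have an $H$-minor when $k$ is large~\cite{RS7}. Hence (4) holds for the signed graphs whose underlying graph has no $H$-minor.

Our constants come from the structure theorem for graph minors, and we have not estimated them. The constant of Theorem~\ref{thm:A} must be at least $r$, and we propose that this is the right order.

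\begin{conjecture}
There is an absolute constant $c$ such that every signed graph satisfies $\ell\le c\,\rho\,\nu$.
\end{conjecture}

The paper has five more sections. Section~\ref{sec:net} sets up a framework that covers edges and vertices together. Sections~\ref{sec:linked} to~\ref{sec:cycles} treat the case in which a nearly minimum transversal of the negative cycles is well-linked. There we find a wall of linear size and use it to close negative walks into cycles. Section~\ref{sec:dec} reduces the general case to this one. The usual decomposition into well-linked pieces~\cite{CKS05} loses a logarithmic factor, and ours loses only a constant.

\section{Networks with light and heavy vertices}\label{sec:net}

A \emph{network} is a simple signed graph $G$ together with a set $S\subseteq V(G)$ that meets every edge. The vertices of $S$ are \emph{light} and the others are \emph{heavy}. Walks or subgraphs are \emph{$S$-disjoint} if no light vertex lies in two of them. A \emph{transversal} is a set of light vertices meeting all negative cycles. Let $\tau(G)$ be the minimum size of a transversal and $\pi(G)$ the maximum number of $S$-disjoint negative cycles. Let $\pi_2(G)$ be the maximum length of a list of negative cycles that uses each light vertex at most twice. We will prove the following.

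\begin{theorem}\label{thm:main}
Let $G$ be a network with no $(K_t,-)$-minor.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $\tau(G)\le c\,\pi_2(G)$, where $c$ depends only on $t$.
\item If $\rho(G)\le r$, then $\tau(G)\le c\,\pi(G)$, where $c$ depends only on $t$ and $r$.
\end{enumerate}
\end{theorem}

This implies Theorems~\ref{thm:A} and~\ref{thm:B}. Indeed, we may assume $t\ge4$. Subdivide every edge twice, keeping the signs of all cycles. This does not change $\rho$ and creates no $(K_t,-)$-minor. Take $S$ to be the set of new vertices for the statements on edges, and the set of all vertices for the statements on vertices. Finally, $\rho\le r$ excludes $(K_t,-)$ as a minor for some $t=t(r)$, because a large $(K_t,-)$ contains a large Escher wall, and a subcubic minor is always present as a subdivision.

We need two results of Geelen, Gerards, Reed, Seymour and Vetta. A \emph{$K_m$-model} is a family of $m$ disjoint, connected, pairwise adjacent sets of vertices, called its \emph{branch sets}.

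\begin{theorem}[\cite{GGRSV09}]\label{thm:paths}
Let $Y$ be a set of vertices of a signed graph and let $p\ge1$. Either there are $p$ vertex-disjoint negative paths with both ends in $Y$, or some set of at most $2p-2$ vertices meets all such paths.
\end{theorem}

\begin{theorem}[\cite{GGRSV09}]\label{thm:clique}
For every $t$ there is an integer $m=m(t)\ge 8t+2$ with the following property. If $G$ has a $K_m$-model but no $(K_t,-)$-minor, then there are a set $B$ of at most $8t$ vertices and a balanced block of $G-B$ that meets every branch set disjoint from $B$.
\end{theorem}

\begin{lemma}\label{lem:walks}
Let $G$ be a network, $Y\subseteq S$ and $p\ge1$. One of the following holds.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item There are $p$ negative $S$-disjoint walks, each joining two distinct vertices of $Y$ and having no internal vertex in $Y$.
\item There is $Z\subseteq S$ with $|Z|\le2p-2+\pi(G)$ such that every component of $G-Z$ that meets $Y$ is balanced.
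\end{enumerate}
\end{lemma}

\begin{proof}
Replace each heavy vertex by $2p$ pairwise non-adjacent copies and apply Theorem~\ref{thm:paths}. If we obtain $p$ paths, we cut each at its vertices in $Y$ and keep a negative piece. This gives (1). Otherwise let $Z_0$ consist of the light vertices of the set provided by the theorem. Two copies of each heavy vertex lie outside that set. So $G-Z_0$ has no negative walk between distinct vertices of $Y$ that uses each light vertex at most once and each heavy vertex at most twice.

Let $G_0$ be the union of the components of $G-Z_0$ that meet $Y$, and let $C$ be a negative cycle of $G_0$. Two $S$-disjoint paths from $C$ to $Y$, together with one of the two ways around $C$, would form such a walk. Hence, by Menger's theorem, one light vertex lies on all paths from $C$ to $Y$.

For a light vertex $s$ of $G_0$, let $U_s$ be the set of vertices of $G_0$ all of whose paths to $Y$ contain $s$. If $U_s$ and $U_{s'}$ have a common vertex, and a path from it to $Y$ visits $s$ before $s'$, then $U_s\subseteq U_{s'}$. So the maximal sets $U_s$ are disjoint, and at most $\pi(G)$ of them contain a negative cycle. Adding the corresponding vertices $s$ to $Z_0$ gives (2).
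\end{proof}

\begin{corollary}\label{cor:vertex}
For every vertex $v$ of a network $G$ there is $Z\subseteq S$ with $|Z|\le3\pi(G)$ such that $v\in Z$ or the component of $G-Z$ containing $v$ is balanced.
\end{corollary}

\begin{proof}
This is clear if $G$ is balanced or $v$ is light. Otherwise attach a set $Y$ of $3\pi(G)+1$ new light vertices to $v$ by positive edges, and apply Lemma~\ref{lem:walks} with $p=\pi(G)+1$. Outcome (1) would give $p$ negative $S$-disjoint closed walks in $G$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:block}
Let $F$ be a balanced block of $G-B$, and let $Y\subseteq V(G)\setminus B$ be a connected set that meets $F$. There is $Z\subseteq S\cap Y$ with $|Z|\le3\pi(G[Y])$ such that every unbalanced component of $G[Y]-Z$ lies, for some $v\in Y$, in a component of $G-B-v$ that is disjoint from $F$.
\end{lemma}

\begin{proof}
For $v\in V(F)$, let $P_v$ be the vertex set of the component of $G-B-E(F)$ containing $v$. Since $F$ is a block and $Y$ is connected, the sets $P_v\cap Y$ with $v\in Y\cap V(F)$ partition $Y$. Apply Corollary~\ref{cor:vertex} to $v$ in each $G[P_v\cap Y]$, and let $Z$ be the union of the resulting sets. Every cycle of $G[Y]$ lies in $F$ or in one $P_v$. Hence the components of $G[Y]-Z$ that meet $F$ are balanced. Every other component lies in $P_v\setminus\{v\}$ for some $v\in Y$.
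\end{proof}

\section{Networks with a well-linked transversal}\label{sec:linked}

A \emph{separation} of $G$ is a pair $(P,Q)$ with $P\cup Q=V(G)$ and no edge between $P\setminus Q$ and $Q\setminus P$. Its \emph{order} is $|P\cap Q|$. For $0<\alpha\le1$, a set $X\subseteq S$ is \emph{$\alpha$-linked} if every separation with $P\cap Q\subseteq S$ satisfies
\[|P\cap Q|\ge\alpha\min\{|X\cap P|,|X\cap Q|\}.\]
This section and the next two prove the following special case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:linked}
Let $G$ be a network with no $(K_t,-)$-minor, and let $X$ be an $\alpha$-linked transversal with $\tau(G)\ge|X|/2$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $|X|\le c\,\pi_2(G)$, where $c$ depends only on $t$ and $\alpha$.
\item If $\rho(G)\le r$, then $|X|\le c\,\pi(G)$, where $c$ depends only on $t$, $\alpha$ and $r$.
\end{enumerate}
\end{proposition}

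We fix $G$ and $X\neq\emptyset$ until the end of Section~\ref{sec:cycles}. We may assume that deleting any light vertex outside $X$ destroys one of the two properties ``$X$ is $\alpha$-linked'' and ``$\tau\ge|X|/2$''. By switching, we may also assume that all edges of $G-X$ are positive.

Put $w=|X|$ and $\pi=\pi(G)$. Constants implied by $O$ and $\Omega$ depend only on $t$ and $\alpha$. Since $\pi\le\pi_2(G)$, there is nothing to prove if $w/\pi$ is bounded. So \emph{we assume that $w/\pi$ is sufficiently large} in terms of $t$ and $\alpha$, and in case (ii) also of $r$.

\begin{lemma}\label{lem:giant}
If $Z\subseteq S$ and $|Z|\le\alpha w/10$, then one component of $G-Z$ contains all but at most $|Z|/\alpha$ vertices of $X$. This component is unbalanced.
\end{lemma}

\begin{proof}
Suppose that each component contains at most $w/2$ vertices of $X$. Then we can group the components into a separation with $P\cap Q=Z$ and at least $w/4$ vertices of $X$ on each side, which is impossible. So some component $K$ contains more than $w/2$ of them. The separation $(K\cup Z,V(G)\setminus K)$ gives $|X\setminus K|\le|Z|/\alpha$. If $K$ were balanced, then $Z\cup(X\setminus K)$ would be a transversal of size at most $w/5$.
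\end{proof}

We call this component the \emph{giant} of $G-Z$. It can only shrink when $Z$ grows. The next lemma limits what the other components can contain.

\begin{lemma}\label{lem:small}
Let $K_0$ be a connected set disjoint from $X$, with $N(K_0)\subseteq S$ and $|N(K_0)|\le j$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Every heavy vertex of $K_0$ has degree at most $2j$.
\item Let $\mathcal F$ be a family of pairwise intersecting connected subsets of $K_0$, each containing a light vertex, with no light vertex in more than two of them. Then $|\mathcal F|\le8j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K\subseteq K_0$, let $\partial K$ be the set of pairs $(z,\epsilon)$ such that $z\notin K$ is joined to $K$ by an edge of sign $\epsilon$. Call $K$ \emph{enclosed} if it is connected, $N(K)\subseteq S$ and $|\partial K|\le2j$. Then $K_0$ is enclosed. We claim that if an enclosed set $K$ contains a light vertex $s$, then there is a non-empty $Y\subseteq K\cap S$ with $|Y|\le2j$ such that all components of $G[K]-Y$ are enclosed.

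It suffices to find such a non-empty $Y\subseteq K\cap S$ and disjoint sets $\partial_1,\partial_2\subseteq\partial K$, both of size at least $|Y|$, such that for each component $K'$ the set $\partial K'$ is disjoint from $\partial_1$ or from $\partial_2$. Indeed, the edges inside $K$ are positive, so $Y$ contributes at most $|Y|$ pairs to $\partial K'$. By the minimality of $G$ there are two cases.

\smallskip\noindent
{\bf Case} (a): $X$ is not $\alpha$-linked in $G-s$. Then $G$ has a separation $(P,Q)$ with $s\in P\cap Q\subseteq S$ and $|P\cap Q|-1<\alpha\min\{|X\cap P|,|X\cap Q|\}$. Let $Y=P\cap Q\cap K$. Let $\partial_1$ and $\partial_2$ consist of the pairs with $z\in P\setminus Q$ and with $z\in Q\setminus P$, respectively. The separation $(P\cup K\cup N(K),Q\setminus K)$ has order at most $|P\cap Q|-|Y|+|\partial_2|$, and neither side has lost a vertex of $X$. Since $X$ is $\alpha$-linked, $|\partial_2|\ge|Y|$. By symmetry $|\partial_1|\ge|Y|$. Each component $K'$ lies in $P\setminus Q$ or in $Q\setminus P$, as required.

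\smallskip\noindent
{\bf Case} (b): $\tau(G-s)<\tau(G)$. Then $s$ lies in a minimum transversal $T$. Choose $f:V(G)\setminus T\to\{+,-\}$ with $\sigma(uv)=f(u)f(v)$ on all edges of $G-T$. Let $Y=T\cap K$. Let $\partial_1$ and $\partial_2$ consist of the pairs $(z,\epsilon)$ with $z\notin T$ for which $\epsilon f(z)$ is $+$ and $-$, respectively. Replacing $Y$ in $T$ by the vertices occurring in $\partial_2$ gives a transversal, as we see by redefining $f$ to be $+$ on $K$. So $|\partial_2|\ge|Y|$, and likewise $|\partial_1|\ge|Y|$. The original $f$ is constant on each component $K'$, as required. This proves the claim.

\smallskip
For (1), a minimal enclosed set containing the heavy vertex $v$ has no light vertex, so it is $\{v\}$. For (2), let $K$ be a minimal enclosed set containing a member of $\mathcal F$, and let $Y$ be as in the claim. Every member inside $K$ meets $Y$. Every other member meets $K$, and hence $N(K)$. Thus $|\mathcal F|\le2(|Y|+|N(K)|)\le8j$.
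\end{proof}

\begin{corollary}\label{cor:degree}
Every heavy vertex has degree at most $b:=\lceil12\pi/\alpha\rceil$.
\end{corollary}

\begin{proof}
Let $v$ be heavy and let $Z$ be given by Corollary~\ref{cor:vertex}. The component of $G-Z$ containing $v$ is not the giant, so it contains at most $3\pi/\alpha$ vertices of $X$. Apply Lemma~\ref{lem:small} with $j=6\pi/\alpha$ to the component of $G-Z-X$ containing $v$.
\end{proof}

Note that $b/w$ is as small as we wish. For $B\subseteq V(G)$, let $\overline B$ consist of the light vertices of $B$ and the neighbors of its heavy vertices. Then $\overline B\subseteq S$ and $|\overline B|\le b|B|$. The heavy vertices of $B$ are isolated in $G-\overline B$. So if $|B|=O(1)$, the giant of $G-\overline B$ avoids $B$.

It follows that every separation of bounded order has a \emph{small side}, containing at most $w/10$ vertices of $X$. The other side is its \emph{large side}. No three small sides cover $X$. Hence, for any fixed constant $\theta$, this choice of sides is a tangle $\mathcal T$ of order $\theta$.

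\begin{lemma}\label{lem:control}
Let $m=m(t)$. Every $K_m$-model in $G$ has a branch set contained in the small side of a separation of order less than $m$. In other words, $\mathcal T$ controls no $K_m$-minor.
\end{lemma}

\begin{proof}
Let $B$ and the block $F$ be given by Theorem~\ref{thm:clique}. Apply Lemma~\ref{lem:block} to the component of $G-B$ containing $F$, obtaining $Z$. The giant of $G-Z-\overline B$ is unbalanced. So there is a set $B'\supseteq B$ of at most $8t+1$ vertices such that this giant lies in a component of $G-B'$ disjoint from $F$. Some branch set avoids $B'$. It meets $F$, and so it lies in another component of $G-B'$.
\end{proof}

\section{A wall of linear size}\label{sec:wall}

We use the structure theorem of Robertson and Seymour in its local form.

\begin{theorem}[{\cite[(3.1)]{RS16}, see also~\cite{DKMW12}}]\label{thm:structure}
For every $m$ there is an integer $a\ge m$ with the following property. Let $\mathcal T$ be a tangle of order at least $4a$ in a graph $G$ that controls no $K_m$-minor. Then there is a set $A$ of at most $a$ vertices such that $G-A$ is a union of edge-disjoint subgraphs, called \emph{cells}, each with a set of distinguished vertices, called its \emph{nodes}, satisfying the following.
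\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item A vertex that lies in two cells is a node of both.
\item On a surface $\Sigma$ of Euler genus at most $a$, the nodes are represented by distinct points and the cells by closed discs. Each disc has its nodes on its boundary, and two discs meet only in common nodes.
\item All but at most $a$ cells are \emph{ordinary}, that is, have at most three nodes. Each other cell, called a \emph{vortex}, has a path-decomposition $B_1,\dots,B_q$ with $|B_i\cap B_{i+1}|\le a$ and $v_i\in B_i$, where $v_1,\dots,v_q$ are its nodes in their order around the disc.
\item No large side of $\mathcal T$ is contained in the union of $A$ with one ordinary cell or with one bag $B_i$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:control} this applies to our network, and we fix such a structure.

\begin{lemma}\label{lem:nodes}
If $Z\subseteq S$ and $|Z|\le\alpha w/20$, then the giant of $G-Z$ contains at least two nodes.
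\end{lemma}

\begin{proof}
Suppose not. After adding $O(b)$ vertices to $Z$, the giant contains no node and no vertex of $A$, so it lies in a single cell. If this cell is ordinary, then its nodes and $A$ define a separation contradicting~(4).

So the cell is a vortex. Put $A_i=B_i\cap B_{i+1}$ and $A_0=A_q=\emptyset$. The giant of $G-Z-\overline{A_i}$ lies in $B_1\cup\dots\cup B_i$ or in $B_{i+1}\cup\dots\cup B_q$. Take the first $i$ for which the former holds. Then the giant of $G-Z-\overline{A_{i-1}}-\overline{A_i}$ lies in $B_i\setminus(A_{i-1}\cup A_i\cup\{v_i\})$. All neighbors of this set are in $A\cup A_{i-1}\cup A_i\cup\{v_i\}$, again contradicting~(4).
\end{proof}

We now build a graph $H$ drawn on $\Sigma$. Its vertices are the nodes, light or heavy as in $G$, and some new vertices. An \emph{arc} is a path in one cell that joins two nodes and has no internal node. For heavy nodes $x,y$ of an ordinary cell, let $\lambda(x,y)$ be the maximum number of $S$-disjoint $x$--$y$ paths in the cell. If the cell has three heavy nodes, the two smallest of the three values of $\lambda$ are equal. We choose arcs in each ordinary cell with at least two nodes as follows.

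\begin{itemize}
\item Suppose the cell has three heavy nodes with $\lambda(x,y)\ge\lambda(x,z)=\lambda(y,z)\ge2$. Average two maximum flows leaving $x$ and use integrality. This gives $\lfloor\lambda(x,y)/2\rfloor$ paths from $x$ to $y$ and $\lfloor\lambda(x,z)/2\rfloor$ paths from $x$ to $z$, all $S$-disjoint. We cut them into arcs.

\item Otherwise name the nodes $x,y$ and possibly $z$, so that $z$ is light or $\lambda(x,z),\lambda(y,z)\le1$. Take a maximum family of $x$--$y$ arcs with $S$-disjoint interiors. If some path of the cell avoiding $x$ and $y$ joins $z$ to the interior of one of these arcs, choose a shortest such path and call it a \emph{spur}. If there is none, add one $z$--$x$ arc and one $z$--$y$ arc, each if it exists. Their interiors avoid the family, and by maximality they avoid each other.
\end{itemize}

Each chosen arc is represented in $H$ by a path of length two through a new light \emph{middle vertex}. A spur is represented by an edge from $z$ to the middle vertex of its arc. All of this can be drawn in the disc of the cell.

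For vortices we adapt an idea of Demaine and Hajiaghayi~\cite{DH08}. A \emph{bundle} consists of $b$ parallel paths of length two through new light vertices. In the disc of a vortex with nodes $v_1,\dots,v_q$, we draw new heavy vertices $u_1,\dots,u_q$, all incident with one face. We join $u_i$ to $v_i$, and $u_i$ to $u_{i+1}$, by bundles.

\begin{lemma}\label{lem:cuts}
For every set $Z$ of light vertices of $H$ there is $Z^*\subseteq S$ with $|Z^*|=O(|Z|+b)$ such that nodes in one component of $G-Z^*$ lie in one component of $H-Z$.
\end{lemma}

\begin{proof}
Put $\overline A$ and the nodes in $Z$ into $Z^*$. It suffices to arrange that the ends of every arc avoiding $Z^*$ are connected in $H-Z$.

For an ordinary cell with no middle vertex in $Z$, this holds by construction. Suppose the cell has $j\ge1$ middle vertices in $Z$. Add its light nodes to $Z^*$. If two of its heavy nodes $x,y$ are not connected in $H-Z$, then the construction gives $\lambda(x,y)\le3j$. In that case add $\lambda(x,y)$ light vertices that separate $x$ from $y$ in the cell.

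For a vortex, add $\overline{B_i\cap B_{i+1}}$ if $Z$ cuts the whole bundle between $u_i$ and $u_{i+1}$, and add $\overline{\{v_i\}}$ if $Z$ cuts the whole bundle between $u_i$ and $v_i$. Each time, at most $ab$ vertices are added on account of $b$ vertices of $Z$.
\end{proof}

Next we enlarge each heavy vertex of $H$ to a small disc. If its degree is $d$, we draw in this disc a \emph{gadget} made of $d$ concentric cycles crossed by $d$ radial paths, and attach its $d$ edges to the outer ends of the radial paths. Note that $d=O(b)$. The resulting graph $H'$ is drawn on $\Sigma$.

\begin{lemma}\label{lem:tw}
The tree-width of $H'$ is $\Omega(w)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant, and let $Y\subseteq V(H')$ have size at most $\delta w$. Let $Z$ consist of the light vertices of $H$ in $Y$ and, whenever $Y$ meets the $i$th cycle or the $i$th radial path of a gadget, the $i$th neighbor of that gadget. Then $|Z|\le2|Y|$, and light vertices connected in $H-Z$ are connected in $H'-Y$.

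By Lemmas~\ref{lem:nodes} and~\ref{lem:cuts}, the nodes of the giant of $G-Z^*$ lie in one component of $H-Z$, and this component has a light vertex. Let $\beta(Y)$ be the component of $H'-Y$ that contains its light vertices.

Consider two such sets $Y_1,Y_2$, with corresponding sets $Z_1,Z_2$. The giant of $G-Z_1^*-Z_2^*-(Z_1\cup Z_2)^*$ contains two nodes. They are joined by a path of $H-Z_1-Z_2$, and a light vertex of this path lies in $\beta(Y_1)\cap\beta(Y_2)$. So the sets $\beta(Y)$ form a bramble of order greater than $\delta w$.
\end{proof}

A \emph{node vertex} of $H'$ is a light node or a vertex in the gadget of a heavy node. Consider a walk of $H'$ between node vertices that avoids the vortices. Its \emph{image} is the walk in $G$ obtained by replacing each passage through a gadget by the node, and each passage through a middle vertex by the corresponding arc, which may use a spur. A light vertex of $G$ arises in this way from at most one vertex of $H'$. We record two facts.

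\begin{observation}\label{obs:image}
Vertex-disjoint walks of $H'$ have $S$-disjoint images. Two arcs of one ordinary cell have a common end.
\end{observation}

The \emph{territory} of a cell is its disc together with the discs of its heavy nodes. The horizontal and vertical paths of a wall are called its \emph{rows} and \emph{columns}. We also use the word wall for what remains when some rows and columns are discarded and loose ends are trimmed.

\begin{proposition}\label{prop:wall}
The graph $H'$ contains a wall $W$ with $n=\Omega(w)$ rows and $n$ columns, drawn in the standard way in a closed disc $\Delta\subseteq\Sigma$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item two points of $\Delta$ in one territory are separated by only $O(b)$ rows and columns;
\item all cells whose territory meets $\Delta$ are ordinary, and the set $X_0$ of vertices of $X$ in these cells has size at most $\alpha n/200$;
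\item the images of the rows and columns avoid $X$, so all their edges are positive.
\end{enumerate}
\end{proposition}

\begin{proof}
On a fixed surface, a graph contains a wall of order linear in its tree-width~\cite{DFHT05}, and a wall contains a subwall of linear order drawn in the standard way in a disc~\cite{GRS04}. So $H'$ has such a wall $W_0$ of order $n_0=\Omega(w)$.

Any two points of one territory, including that of a vortex, are joined by a curve meeting $H'$ in $O(b)$ points. Such a curve crosses only $O(b)$ disjoint cycles of $W_0$. This gives (1) for any subwall far from the perimeter of $W_0$.

For a large constant $\kappa$, choose $\kappa^2$ subwalls of order $n_1=\lfloor n_0/(3\kappa)\rfloor$, at least $n_1$ rows or columns away from each other and from the perimeter. Since $b$ is much smaller than $n_1$, the territories of the cells containing a given vertex meet at most one of their discs. In particular, at most $a$ of the discs meet the territory of a vortex. So one of the other discs, $\Delta$, has $|X_0|\le w/(\kappa^2-a)$. We fix $\kappa$ so that this is at most $\alpha n_1/400$.

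Each vertex of $X_0$ is on the image of at most one row and one column. Discarding these leaves a wall with $n\ge n_1/2$ rows and columns, and we may take $n$ to be a multiple of $100$.
\end{proof}

\section{Negative cycles through the wall}\label{sec:cycles}

As in Reed's proof~\cite{R99}, we attach negative walks to the wall and study how their ends interlace. The additional difficulty is that walks which are disjoint in $H'$ may share heavy vertices of $G$. We first divide the columns in a way that takes this into account.

Rows are numbered from top to bottom. The $n/5$ columns with index in $(0.4n,0.6n]$ are \emph{central}. On central column $j$, choose a node vertex $d_j$ on row $0.3n$ and a node vertex $e_j$ on row $0.5n$. The \emph{upper part} of this column runs from row $1$ down to $d_j$. Its \emph{lower part} runs from $e_j$ up to $d_j$. The following use of stable matchings is modeled on~\cite{CHR03}.

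\begin{lemma}\label{lem:stable}
There are at least $n/10$ pairs, each consisting of an initial segment of an upper part, called a \emph{lead}, and an initial segment of a lower part, called a \emph{tail}, such that no part is used twice and:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item the lead and the tail of a pair end by visiting the same node, called their \emph{root};
\item no node is visited both by a lead and by a tail before their final visits.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite multigraph on the upper and lower parts. It has one edge for each pair consisting of a visit of an upper part and a visit of a lower part to the same node. Each part prefers the edges that correspond to its earlier visits, with ties broken arbitrarily. Take a stable matching~\cite{GS62}, and stop each matched part at the matched visit. Stability gives~(2). The two parts of a central column are adjacent, so at least one of them is matched. Hence the matching has at least $n/10$ edges.
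\end{proof}

By Proposition~\ref{prop:wall}, all roots are within $O(b)$ rows of row $0.3n$. From now on we read tails from the root to the vertex $e_j$.

The \emph{base} consists of the central columns from $e_j$ down to row $0.7n$, and the parts of rows $0.5n+1,\dots,0.7n$ that run across them. In case (ii) of Proposition~\ref{prop:linked}, let $R=R(r,1)$ be given by Theorem~\ref{thm:reed}. Choose $R$ evenly spaced rows between rows $0.35n$ and $0.4n$, and call their parts between columns $0.3n$ and $0.7n$ the \emph{test rows}. Their images are vertex-disjoint, because $b$ is much smaller than $n/R$. In case (i) no test rows are needed.

Let $\Lambda\subseteq V(G)$ consist of
\begin{itemize}[itemsep=0pt]
\item the nodes visited by a tail after it leaves its root,
\item the nodes visited by the base or by a test row, and
\item the light internal vertices of the arcs in the images of the tails, base and test rows.
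\end{itemize}
The image of a lead avoids $\Lambda$, except possibly in its last vertex. A light root is one of the vertices $d_j$, and it is not in $\Lambda$.

We obtain a network $G'$ from $G-A-X_0-\Lambda$ by adding a new light \emph{terminal} for each tail. If the root is not in $\Lambda$, the terminal is joined to it by a positive edge. If the root is in $\Lambda$, the terminal is a copy of the root, joined to its remaining neighbors with the same signs. Only heavy vertices are copied, so $\pi(G')\le\pi$. The leads give $S$-disjoint walks of $G'$ that end at the terminals.

\begin{lemma}\label{lem:handles}
The network $G'$ contains $p=\lfloor\alpha n/200\rfloor$ negative $S$-disjoint walks, each joining two distinct terminals and containing no other terminal.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:walks} gives a set $Z$ of at most $2p+\pi$ light vertices such that all components of $G'-Z$ containing a terminal are balanced. Put $Z_1=(Z\cap V(G))\cup X_0\cup\overline A$. Both $Z$ and $Z_1$ have size at most $\alpha n/50$.

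Among the $n/10$ outermost concentric cycles of $W$, choose a cycle $D$ whose image $D'$ avoids $Z_1$. Some lead, together with its terminal, avoids $Z$, and this lead meets $D$. So the component of $G'-Z$ containing $D'$ is balanced.

Call a node \emph{inside} if it lies in the disc bounded by $D$ and is not visited by $D$. A cell with an inside node is ordinary, and each of its nodes is inside or on $D'$. Let $G_1$ be the union of $D'$ and these cells, and let $G_2$ be the union of $D'$ and all other cells. Then $G_1\cup G_2=G-A$ and $G_1\cap G_2=D'$. Moreover, $G_1-X_0$ is all-positive, and $G_2$ avoids $\Lambda$.

Let $M$ be the component of $G-Z_1$ containing $D'$. The graph $M\cap G_2$ is a connected subgraph of $G'-Z$ containing $D'$, so it is balanced. Thus $M$ is the union of two balanced graphs with connected intersection, and so $M$ is balanced.

By Lemma~\ref{lem:giant}, $M$ is not the giant, and it contains at most $|Z_1|/\alpha$ vertices of $X$. Let $K_0$ be the component of $M-X$ containing $D'$. Then $|N(K_0)|\le2|Z_1|/\alpha\le n/25$.

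For each $i$, consider the image of the union of row $i$ and column $i$. These $n$ connected sets pairwise intersect and avoid $X$, and no light vertex lies in more than two of them. At least $n-2|Z_1|\ge24n/25$ of them avoid $Z_1$. One of those meets $D'$, so all of them lie in $K_0$. But Lemma~\ref{lem:small} allows at most $8n/25$ such sets, a contradiction.
\end{proof}

We regard these walks as walks in $G$ between roots, and call them \emph{handles}. A handle together with the images of its two tails is a \emph{chord}. The chords are $S$-disjoint negative walks. Each has two \emph{ends} among the vertices $e_j$, and has no other light vertex in common with the image of the base. Two chords \emph{cross} if their ends interlace along row $0.5n$.

\begin{proof}[Proof of Proposition~\ref{prop:linked}(i)]
Assign a different row of the base to each chord, and close the chord through this row and the columns of its two ends. We obtain $p=\Omega(w)$ negative closed walks, and each light vertex lies on at most two of them.
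\end{proof}

For part (ii) we uncross the chords. We keep with each tail a curve in $\Delta$, initially its drawing in $W$. Two operations may be applied to a pair of crossing chords.

\begin{itemize}
\item Suppose their handles share a heavy vertex of $G'$. This vertex cuts each handle into a positive and a negative part. We join the positive part of each to the negative part of the other.

\item Suppose a tail of one and a tail of the other visit a common heavy node whose disc lies above row $0.5n$. We exchange the parts of the two tails after this node, and reconnect their curves inside its disc.
\end{itemize}

Each operation produces two negative chords with the same four ends, paired so that they do not cross. No third chord crosses more of the new pair than of the old pair. So the number of crossings decreases, and we may assume that neither operation applies.

A chord is \emph{clean} if its edges form a balanced subgraph. Since the chords are $S$-disjoint, all but at most $\pi$ of them are clean.

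\begin{lemma}\label{lem:cross}
If $\rho(G)\le r$, then there are no $R$ pairwise crossing clean chords.
\end{lemma}

\begin{proof}
Suppose there are. The two tails of a clean chord have disjoint images, since they are all-positive and the handle is negative. Stop each of the $2R$ tails at the first node that it shares with row $0.45n$. The shortened tails have no node in common, because the second operation does not apply. By Observation~\ref{obs:image}, their images are vertex-disjoint. Each of them meets the image of every test row.

Replace each of the $R$ handles by a path in it between its two roots. This path is negative, because the chord is clean. These paths are vertex-disjoint, because neither operation applies. Their internal vertices avoid $\Lambda$. So a handle shares no node with a test row or with a shortened tail of another chord. By Observation~\ref{obs:image} it shares no vertex with them either.

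We may take each shortened tail to be a path. A handle can then meet its own tail, apart from the root, only if its end arc and the first arc of the tail lie in the same cell. In that case we shortcut the two arcs inside the cell. No other path under consideration uses this cell, so in the drawing below this merely suppresses the root.

Let $J\subseteq G$ be the union of the $R$ resulting disjoint negative paths and the images of the test rows. Deleting fewer than $R$ vertices leaves one of these paths and one test row intact, and their union is unbalanced. Hence $\ell_0(J)\ge R$.

We show that $\nu_0(J)=1$. The curves of the $2R$ full tails are pairwise disjoint. Indeed, they follow different pieces of columns, and they were changed only inside discs of nodes that no two of them share. They lie above row $0.5n$ and end on it.

A lead visits no node of $\Lambda$ before its end, and a root outside $\Lambda$ can occur on a tail only as its first node. So the leads show that all $2R$ roots can be reached from row $1$ without crossing these curves, the test rows, or the discs of the nodes of $\Lambda$. Now contract the discs of the nodes of $J$ back to points. It follows that the test rows and the shortened tails are drawn in a disc that has the $2R$ roots on its boundary, in the order of the corresponding ends $e_j$.

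Since the chords pairwise cross, the handles join antipodal roots. We can therefore draw them disjointly through a cross cap attached to this disc. Every cycle of $J$ now determines a closed curve in the projective plane, in which an arc outside the handles is drawn in the disc of its cell. By Observation~\ref{obs:image}, vertex-disjoint cycles do not pass through the same ordinary cell, so their curves are disjoint. A negative cycle uses an odd number of handles, so its curve is one-sided. Any two one-sided curves in the projective plane meet. Thus $\nu_0(J)=1$.

As $\rho(J)\le r$, this contradicts Theorem~\ref{thm:reed}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linked}(ii)]
The crossing graph of the clean chords is a circle graph, and by Lemma~\ref{lem:cross} it has no clique of size $R$. By a theorem of Gy\'arf\'as~\cite{Gy85}, its chromatic number is at most some $g(R)$. So there are at least $(p-\pi)/g(R)$ pairwise non-crossing chords.

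Close each of them through its own row of the base, giving a lower row to a chord whose ends enclose those of another. The closing paths are vertex-disjoint in $W$. So the negative closed walks obtained are $S$-disjoint, and $\pi\ge(p-\pi)/g(R)$. Since $p=\Omega(w)$, the result follows.
\end{proof}

\section{Decomposition into well-linked networks}\label{sec:dec}

Let $G$ now be any network with no $(K_t,-)$-minor, and let $X$ be a minimum transversal. Put $k=|X|$, and write $\mu(U)=|X\cap U|$ for $U\subseteq V(G)$. With $m=m(t)$ from Theorem~\ref{thm:clique}, set
\[\varepsilon_i=(20m)^{-i},\qquad \eta=\frac1{20m},\qquad \alpha=\frac{\varepsilon_{m+1}}{2+2\log_2(1/\eta)} .\]

We cut $G$ in $m$ rounds, and each round leaves behind connected sets that may serve as branch sets. This plan resembles the decomposition of Klein, Plotkin and Rao~\cite{KPR93}, with minimal sparse sets in place of distance layers. We write $N_C(U)$ for $N(U)\cap C$.

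The only \emph{cluster of level $0$} is $V(G)$. In round $i$, for $i=1,\dots,m$, we start by declaring the components of each cluster of level $i-1$ to be \emph{open}. A subset $U$ of an open set $C$ is \emph{sparse} if
\[N_C(U)\subseteq S,\qquad |N_C(U)|<\varepsilon_i\,\mu(U),\qquad C\setminus U\text{ is non-empty and connected}.\]
While there is an open set $C$, we do one of the following.

\begin{itemize}
\item If $C$ has a sparse subset, we choose an inclusion-minimal one, $U$. It becomes a \emph{cluster of level $i$}, and $C\setminus U$ is its \emph{layer}. We put $N_C(U)$ into a set $Z_i$. The open set $C$ is replaced by the components of $G[C]-U-N_C(U)$.

\item Otherwise $C$ becomes a \emph{remainder} and is not treated further.
\end{itemize}

The clusters of level $i$ are disjoint, so $|Z_i|\le\varepsilon_ik$. Such a cluster is disjoint from $Z_1\cup\dots\cup Z_i$ and has all its neighbors in this set. A cluster of level $m$ lies in one cluster of each level $1,\dots,m$. We call the layers of these clusters \emph{its $m$ layers}. They are connected, pairwise disjoint, and disjoint from it.

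If $s$ is a light vertex of a remainder $C$, then $C\setminus\{s\}$ is not sparse. This gives the following.

\begin{observation}\label{obs:remainder}
Every remainder $C$ satisfies $\mu(C)\le1+1/\varepsilon_m$.
\end{observation}

\begin{lemma}\label{lem:layer}
Let $U$ be a cluster of level $i$, and let $Y\subseteq U$ satisfy $N_U(Y)\subseteq S$. If $Y$ has no neighbor in the layer of $U$, then $\mu(Y)\le|N_U(Y)|/\varepsilon_i$.
\end{lemma}

\begin{proof}
Let $U$ be chosen in the open set $C$, and let $L=C\setminus U$. Then $N_C(Y)=N_U(Y)$. Let $L'$ be the component of $G[C]-Y$ containing $L$. Since $C$ is connected, $L$ has a neighbor in $U$, and this neighbor is not in $Y$. So $U'=C\setminus L'$ is a proper subset of $U$, and hence it is not sparse. As $Y\subseteq U'$ and $N_C(U')\subseteq N_C(Y)$, we get $\varepsilon_i\mu(Y)\le\varepsilon_i\mu(U')\le|N_U(Y)|$.
\end{proof}

\begin{lemma}\label{lem:pieces}
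There is $Z_{m+1}\subseteq S$ with $|Z_{m+1}|\le\varepsilon_{m+1}k$ such that, for every cluster $U$ of level $m$ and every component $K$ of $G[U]-Z_{m+1}$, either $\mu(K)\le\eta\,\mu(U)$ or $X\cap K$ is $\alpha$-linked in $G[K]$.
\end{lemma}

\begin{proof}
While some component $K$ has neither property, take a separation $(P,Q)$ of $G[K]$ with $P\cap Q\subseteq S$ and $|P\cap Q|<\alpha\mu(P)\le\alpha\mu(Q)$, and add $P\cap Q$ to $Z_{m+1}$. We have $\mu(P)/2\le\mu(P\setminus Q)\le\mu(K)/2$. So we can pay for this step by charging $2\alpha$ to each vertex of $X$ in $P\setminus Q$. When a vertex is charged, the value of $\mu$ on its component is at least halved. Hence it is charged at most $1+\log_2(1/\eta)$ times.
\end{proof}

We call these components the \emph{pieces} of $U$. A piece is \emph{small} if $\mu(K)\le\eta\,\mu(U)$, and \emph{large} otherwise. A subset of $U$ is \emph{attached} if it has a neighbor in each of the $m$ layers of $U$. The next lemma is where the excluded minor enters the decomposition.

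\begin{lemma}\label{lem:attached}
Let $U$ be a cluster of level $m$. With at most $2m$ exceptions, every small piece $Y$ of $U$ contains a set $Z_Y\subseteq S$ with $|Z_Y|\le3\pi(G[Y])$ such that no unbalanced component of $G[Y]-Z_Y$ is attached.
\end{lemma}

\begin{proof}
If $Y$ is not attached, take $Z_Y=\emptyset$. So we may assume that there are $m$ attached small pieces $Y_1,\dots,Y_m$. Let $L_1,\dots,L_m$ be the layers of $U$. The sets $L_i\cup Y_i$ form a $K_m$-model. Let $B$ and the balanced block $F$ be given by Theorem~\ref{thm:clique}. The exceptions are $Y_1,\dots,Y_m$ and the small pieces that meet $B$.

Let $Y$ be any other attached small piece. It is adjacent to two branch sets that avoid $B$, and both of them meet $F$. So $G-B$ has a path through $Y$ between two distinct vertices of $F$. Since $F$ is a block, $Y$ meets $F$.

Let $Z_Y$ be given by Lemma~\ref{lem:block}. An unbalanced component $K$ of $G[Y]-Z_Y$ lies in a component of $G-B-v$ disjoint from $F$, for some $v\in Y$. A branch set $L_i\cup Y_i$ that avoids $B$ also avoids $v$, and it meets $F$. So it lies in another component of $G-B-v$, and $K$ has no neighbor in $L_i$.
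\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\pi=\pi(G)$. Let $\pi'$ denote the parameter $\pi_2$ in case (i) and the parameter $\pi$ in case (ii). Let $Z$ be the union of $Z_1,\dots,Z_{m+1}$ and all the sets $Z_Y$ of Lemma~\ref{lem:attached}. The pieces are disjoint, so the sets $Z_Y$ have total size at most $3\pi$. Therefore $|Z|\le k/10+3\pi$.

Every component of $G-Z$ is a remainder or lies in a piece. We extend $Z$ to a transversal in four steps.

\begin{itemize}
\item At most $\pi$ remainders are unbalanced. By Observation~\ref{obs:remainder} they contain at most $(1+1/\varepsilon_m)\pi$ vertices of $X$, which we add.

\item The exceptional small pieces contain at most $2m\eta k=k/10$ vertices of $X$, which we add.

\item Consider the components of $G-Z$ that lie in a piece and have no neighbor in their layer of level $i$. Apply Lemma~\ref{lem:layer}, in each cluster of level $i$, to their union. Altogether they contain at most
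\[\frac{|Z_{i+1}|+\dots+|Z_{m+1}|+3\pi}{\varepsilon_i}\le\frac{k}{10m}+\frac{3\pi}{\varepsilon_m}\]
vertices of $X$. We add these vertices for each $i\le m$. By Lemma~\ref{lem:attached}, all negative cycles in small pieces are now met.

\item For each large piece $K$ we add a minimum transversal of $G[K]$. Either $\tau(G[K])<\mu(K)/2$, or Proposition~\ref{prop:linked} applies to $X\cap K$ and gives $\tau(G[K])\le\mu(K)\le c\,\pi'(G[K])$. So this step adds at most $k/2+c\,\pi'(G)$ vertices.
\end{itemize}

Since $\pi\le\pi'(G)$, the transversal obtained has size at most $\frac45k+c'\pi'(G)$, where $c'$ depends only on $t$, and in case (ii) also on $r$. Its size is at least $k$. Hence $\tau(G)=k\le5c'\pi'(G)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CNSW23} C.~Cappello, R.~Naserasr, E.~Steffen, and Zhouningxin Wang. Critically 3-frustrated signed graphs. arXiv:2304.10243, 2023.

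\bibitem{CS22} C.~Cappello and E.~Steffen. Frustration-critical signed graphs. \emph{Discrete Appl. Math.}, 322:183--193, 2022.

\bibitem{CKS05} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{Proc. STOC}, 2005.

\bibitem{CFHJW20} M.~Conforti, S.~Fiorini, T.~Huynh, G.~Joret, and S.~Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. In \emph{Proc. SODA}, 2020.

\bibitem{CHR03} M.~Conforti, R.~Hassin, and R.~Ravi. Reconstructing edge-disjoint flow paths. \emph{Oper. Res. Lett.}, 31:273--276, 2003.

\bibitem{DFHT05} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. \emph{J. ACM}, 52:866--893, 2005.

\bibitem{DH08} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica}, 28:19--36, 2008.

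\bibitem{DKMW12} R.~Diestel, K.~Kawarabayashi, T.~M\"uller, and P.~Wollan. On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B}, 102:1189--1210, 2012.

\bibitem{FHRV07} S.~Fiorini, N.~Hardy, B.~Reed, and A.~Vetta. Approximate min-max relations for odd cycles in planar graphs. \emph{Math. Program.}, 110:71--91, 2007.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly}, 69:9--15, 1962.

\bibitem{GGRSV09} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 99:20--29, 2009.

\bibitem{GG02} J.~F. Geelen and B.~Guenin. Packing odd circuits in Eulerian graphs. \emph{J. Combin. Theory Ser. B}, 86:280--295, 2002.

\bibitem{GRS04} J.~F. Geelen, R.~B. Richter, and G.~Salazar. Embedding grids in surfaces. \emph{European J. Combin.}, 25:785--792, 2004.

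\bibitem{G01} B.~Guenin. A characterization of weakly bipartite graphs. \emph{J. Combin. Theory Ser. B}, 83:112--168, 2001.

\bibitem{Gy85} A.~Gy\'arf\'as. On the chromatic number of multiple interval graphs and overlap graphs. \emph{Discrete Math.}, 55:161--166, 1985. Corrigendum, 62:333, 1986.

\bibitem{KN07} K.~Kawarabayashi and A.~Nakamoto. The Erd\H{o}s--P\'osa property for vertex- and edge-disjoint odd cycles in graphs on orientable surfaces. \emph{Discrete Math.}, 307:764--768, 2007.

\bibitem{KPR93} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993.

\bibitem{KV04} D.~Kr\'al' and H.-J. Voss. Edge-disjoint odd cycles in planar graphs. \emph{J. Combin. Theory Ser. B}, 90:107--120, 2004.

\bibitem{R99} B.~Reed. Mangoes and blueberries. \emph{Combinatorica}, 19:267--296, 1999.

\bibitem{RS7} N.~Robertson and P.~D. Seymour. Graph minors. VII. Disjoint paths on a surface. \emph{J. Combin. Theory Ser. B}, 45:212--254, 1988.

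\bibitem{RS16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 89:43--76, 2003.

\bibitem{STV23} N.~Schlomberg, H.~Thiele, and J.~Vygen. Packing cycles in planar and bounded-genus graphs. In \emph{Proc. SODA}, 2023.

\bibitem{S77} P.~D. Seymour. The matroids with the max-flow min-cut property. \emph{J. Combin. Theory Ser. B}, 23:189--222, 1977.

\bibitem{W26a} Zhiqian Wang. Finiteness of non-decomposable critically frustrated signed graphs. arXiv:2611.06017, 2026.

\bibitem{W26b} Zhiqian Wang. Resolutions of three conjectures on critically frustrated signed graphs. arXiv:2612.03547, 2026.

\end{thebibliography}

\end{document}
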